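# Cup Modules of Fibers and the Cohomological Width of Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov proposed to measure a fiber of a continuous map by the rank of the restriction of cohomology to it. He proved that every real-valued function on the torus $\mathbb T^N$ has a fiber retaining almost all of $\mathbf H^\ell(\mathbb T^N)$, when $\ell$ is fixed and $N$ is large. For targets of dimension $q\ge2$ and degrees $\ell\geq 2$, his bounds guarantee only a fraction $(q+1)^{-\ell}$.

We show that every map from $\mathbb T^N$ to a $q$-dimensional space has a fiber of rank at least $\binom{N-q\ell}{\ell}$ in degree $\ell$, over the rationals. This extends Gromov's conclusion to targets of every dimension. It also determines the logarithm of the total cohomological width, which is $(1+o(1))\frac Nq\log q$ when $q$ and $N/q$ tend to infinity.

The inequality holds for any compact polyhedron with $N$ odd-degree classes whose product is non-zero. It converts a cup-length into a lower bound for the rank of an $\ell$-cup module on a single fiber.

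## 1 Introduction

**Cohomological waists.** A waist inequality asserts that a map to a space of low dimension has a large fiber. Gromov [6, 7] studied such inequalities when the size of a fiber $F\subseteq X$ is the rank of $\mathbf H^*(X)\to\mathbf H^*(F)$. The basic test case is the torus. Define its *width in degree $\ell$* by

$$w_\ell(N,q):=\min_{f}\ \max_{y}\ \operatorname{rank}\big(\mathbf H^\ell(\mathbb T^N)\to\mathbf H^\ell(f^{-1}(y))\big),$$

where $f$ ranges over continuous maps to metrizable spaces of covering dimension at most $q$. The *total width* $W(N,q)$ is defined in the same way, using all degrees at once. Throughout, we use Čech cohomology with complex coefficients; rational coefficients give the same ranks.

**Earlier lower bounds.** We know of three. They are quoted for comparison and are not used in our proofs.

- For maps $\mathbb T^N\to\mathbb R$ and $\ell<N/2$, some fiber has rank at least $(1-\frac{2\ell}N)\binom N\ell$ in degree $\ell$ (Gromov [7]).
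- For $q$-dimensional targets and $m=\lfloor N/(q+1)\rfloor$, Gromov's *maximal fiber inequality* [6, 7] gives $w_\ell(N,q)\ge\binom m\ell$ and $W(N,q)\ge2^m$.
- For maps to $q$-manifolds, some fiber has rank at least $N-q$ in degree one (Alagalingam [1], by a filling argument). He also treated certain products of odd spheres.

The problem of extending the first inequality to higher-dimensional targets goes back to [7]. For $q,\ell\ge2$ we are not aware of an improvement on the second inequality. It leaves a factor of about $(q+1)^\ell$ between the lower bound and the rank $\binom{N-q}{\ell}$ attained by a coordinate projection.

**Invariants of maps built from the cup product.** Mémoli, Stefanou and Zhou [9], continuing their work with Contessoto [4], attach invariants to *maps* and exploit the fact that these cannot increase under composition. They refine the cup-length of the image of a map by recording its rank on the span of all $\ell$-fold products, the *$\ell$-cup module*. We study similar ranks for inclusions of fibers. Composing with the inclusion of a generic subtorus turns an upper bound on these ranks into a vanishing statement, which a cup-length argument then rules out.

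### Our contributions.

Let $X$ be a compact polyhedron. An *odd system of length $N$* on $X$ is a subspace $V\subseteq\mathbf H^*(X)$ spanned by classes $x_1,\dots,x_N$ of odd degrees with $x_1\cdots x_N\ne0$. Let $V^\ell$ be the span of the $\ell$-fold products of elements of $V$. For $A\subseteq X$, let $\mathbf{rk}_\ell(A)$ be the dimension of the image of $V^\ell$ in $\mathbf H^*(A)$.

In Sec. 3 we prove the following two statements.

**Theorem 1 (Covers).** *Let $V$ be an odd system of length $N$ on $X$, and let $q\ge0$ and $\ell\ge1$ satisfy $(q+1)\ell\le N$. Every finite open cover of $X$ of multiplicity at most $q+1$ has a member $U$ with*

$$\mathbf{rk}_\ell(U)\ge\binom{N-q\ell}{\ell}.$$

**Theorem 2 (Fibers).** *Under the same assumptions, every continuous map from $X$ to a metrizable space of covering dimension at most $q$ has a fiber $F$ with $\mathbf{rk}_\ell(F)\ge\binom{N-q\ell}{\ell}$.*

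In Sec. 4 we compare this bound with two standard constructions on the torus.

**Theorem 3 (Widths of tori).** *Let $q,\ell\ge1$. If $(q+1)\ell\le N$, then*

$$\binom{N-q\ell}{\ell}\le w_\ell(N,q)\le\binom{N-q}{\ell}.$$

*Otherwise $w_\ell(N,q)=0$. The upper bounds are realized by maps to $\mathbb R^q$.*

The first consequence extends Gromov's conclusion for functions to targets of any dimension.

**Corollary 1 (Fixed degree).** *If $(q+1)\ell\le N$, then*

$$1-\frac{q\ell^2}{N-\ell+1}\ \le\ \frac{w_\ell(N,q)}{\binom N\ell}\ \le\ \Big(1-\frac qN\Big)^{\ell}.$$

*Hence, for fixed $\ell$ and $N\to\infty$, we have $w_\ell(N,q)\sim\binom N\ell$ if and only if $q=o(N)$.*

For the total width, let $\rho_q>1$ be the root of $\rho^{q+1}=\rho^q+1$, and let $\sigma_q:=(1+\frac1q)\,q^{1/(q+1)}$.

**Corollary 2 (Total width).** *For $N\ge q+1\ge2$,*

$$\frac{\rho_q^{\,N-q}}{N+1}\le W(N,q)\le\sigma_q^{\,N}.$$

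*If $q\to\infty$ and $N/q\to\infty$, then $\log W(N,q)=(1+o(1))\,\dfrac Nq\log q$.*

In the last regime, the maximal fiber inequality gives only $(1+o(1))\frac Nq\log2$. We do not determine the exponential growth rate of $W(N,q)$ for a *fixed* $q$; see Sec. 5.

**Organization of the paper.** In Sec. 2 we record basic properties of $\ell$-cup ranks and place the width among the invariants of [9]. In Sec. 3 we prove Thm. 1 and Thm. 2. In Sec. 4 we prove Thm. 3 and its corollaries, and compare the available bounds. Sec. 5 lists what remains open.

## 2 Cup ranks and width

In Sec. 2.1 we describe $\ell$-cup ranks in terms of an exterior algebra. In Sec. 2.2 we define the width of a map.

### 2.1 Odd systems

**Proposition 2.1.** *Let $V$ be an odd system of length $N$. Then $\dim V=N$, and the cup product induces an injective algebra homomorphism $\Lambda V\to\mathbf H^*(X)$. In particular $V^\ell\cong\Lambda^\ell V$.*

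*Proof.* Odd classes anticommute and square to zero, so the exterior algebra on $N$ generators maps to $\mathbf H^*(X)$ by sending the $i$-th generator to $x_i$. Every non-zero ideal of an exterior algebra contains the product of all the generators. That product maps to $x_1\cdots x_N\ne0$, so the kernel is zero. ∎

For $A\subseteq X$ we write

$$I(A):=\ker\big(\Lambda^\ell V\to\mathbf H^*(A)\big).$$

Thus $\mathbf{rk}_\ell(A)$ is the codimension of $I(A)$ in $\Lambda^\ell V$.

**Example 2.2.** On $\mathbb T^N$, the space $V=\mathbf H^1$ is an odd system of length $N$, and $V^\ell=\mathbf H^\ell$. A product of $N$ odd spheres also carries an odd system of length $N$. So does a compact connected Lie group of rank $N$, by Hopf's theorem.

**Remark 2.3.** For disjoint open sets, $I(A_1\sqcup\dots\sqcup A_r)=\bigcap_j I(A_j)$. The *vanishing* of $\mathbf{rk}_\ell$ therefore passes to disjoint unions, but an *upper bound* on $\mathbf{rk}_\ell$ does not. Since we have no control on the number of sets in a cover, the usual cup-length argument does not apply directly to Thm. 1.

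### 2.2 The width of a map

Write $\mathbf H^+$ for cohomology in positive degrees.

**Definition 2.4.** For a map $g:X\to X'$ of compact polyhedra, let

$$\mathbf{wid}_{\ell,q}(g):=\min_{\mathcal U}\ \max_{U\in\mathcal U}\ \operatorname{rank}\big((\mathbf H^+(X'))^\ell\to\mathbf H^*(U)\big),$$

where $\mathcal U$ ranges over finite open covers of $X$ of multiplicity at most $q+1$.

For connected $X$ and $q=0$, this is the rank of $g^*$ on the $\ell$-cup module, as studied in [9].

**Proposition 2.5.** *For composable maps, $\mathbf{wid}_{\ell,q}(h\circ g\circ f)\le\mathbf{wid}_{\ell,q}(g)$. If the image of $g^*$ contains an odd system of length $N\ge(q+1)\ell$, then $\mathbf{wid}_{\ell,q}(g)\ge\binom{N-q\ell}{\ell}$.*

*Proof.* Pull back an optimal cover for $g$ along $f$. This does not increase the multiplicity. Since $h^*$ preserves $\ell$-fold products, the map associated to $f^{-1}(U)$ factors through the one associated to $U$. This proves the first claim.

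For the second, note that $V^\ell\subseteq g^*\big((\mathbf H^+(X'))^\ell\big)$ and apply Thm. 1, whose proof does not use this proposition. ∎

The first claim says that $\mathbf{wid}_{\ell,q}$ is a *categorical invariant* in the sense of [9]. It therefore defines a persistent invariant of filtrations of compact polyhedra. By [9, Thm. 1], the erosion distance between two such invariants is at most the interleaving distance between the filtrations.

## 3 Lower bounds for cup ranks

The proof of Thm. 1 has two ingredients. In Sec. 3.1 we show that finitely many subspaces of small codimension in $\Lambda^\ell V$ all become the whole space after a single generic quotient of $V$. In Sec. 3.2 we show that the cup-length argument survives such a quotient. We combine the two in Sec. 3.3.

### 3.1 Generic restriction

The next statement belongs to the theory of algebraic shifting and of Green's hyperplane restriction theorem; see [2, 5, 8]. We include a proof.

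**Proposition 3.1.** *Let $\ell\le n\le N$, and let $P\subseteq\Lambda^\ell\mathbb C^N$ be a subspace. Suppose that $P\cap\Lambda^\ell E\ne0$ for every $n$-dimensional subspace $E\subseteq\mathbb C^N$. Then*

$$\dim P\ge\binom{N-n+\ell}{\ell}.$$

*Proof.* Let $d=\dim P$, and let $\mathcal Z$ be the set of $d$-dimensional subspaces of $\Lambda^\ell\mathbb C^N$ that satisfy the hypothesis. For each $E$, the condition of meeting $\Lambda^\ell E$ non-trivially is Zariski closed. So $\mathcal Z$ is a non-empty closed subset of a Grassmannian, and it is invariant under $\mathrm{GL}_N$.

Borel's fixed point theorem states that a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point [3, Thm. 10.4]. Hence some $P_0\in\mathcal Z$ is invariant under all invertible upper triangular matrices.

The basis vectors $e_A$ of $\Lambda^\ell\mathbb C^N$, indexed by $\ell$-subsets $A\subseteq\{1,\dots,N\}$, have distinct weights under the diagonal matrices. Therefore $P_0$ is spanned by $\{e_A:A\in\mathcal A\}$ for a family $\mathcal A$ of size $d$. Invariance under $e_j\mapsto e_j+e_i$, for $i<j$, shows that $\mathcal A$ is closed under replacing an element $j\in A$ by a smaller element $i\notin A$.

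Take $E=\langle e_{N-n+1},\dots,e_N\rangle$. Since $P_0\cap\Lambda^\ell E\ne0$, the family $\mathcal A$ contains a set $\{a_1<\dots<a_\ell\}\subseteq\{N-n+1,\dots,N\}$. Then $a_i\ge N-n+i$ for all $i$.

Let $B=\{b_1<\dots<b_\ell\}$ be any subset of $\{1,\dots,N-n+\ell\}$. Then $b_i\le N-n+i\le a_i$. Replacing $a_1$ by $b_1$, then $a_2$ by $b_2$, and so on, shows that $B\in\mathcal A$. Thus $d\ge\binom{N-n+\ell}{\ell}$. ∎

**Corollary 3.2.** *Let $\dim V=N$ and $\ell\le n\le N$. Let $I_1,\dots,I_r\subseteq\Lambda^\ell V$ be subspaces, each of codimension less than $\binom{N-n+\ell}{\ell}$. Then $V$ has a basis $y_1,\dots,y_N$ such that, for every $j$,*

$$\Lambda^\ell V=I_j+\sum_{i>n}y_i\wedge\Lambda^{\ell-1}V.\tag{1}$$

*Proof.* Let $P_j\subseteq\Lambda^\ell V^*$ be the annihilator of $I_j$. By Prop. 3.1, the set of $n$-dimensional $E\subseteq V^*$ with $P_j\cap\Lambda^\ell E=0$ is non-empty. It is also Zariski open. The Grassmannian is irreducible, so one $E$ works for all $j$.

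Choose the basis so that $y_{n+1},\dots,y_N$ span the annihilator of $E$. The annihilator of $\sum_{i>n}y_i\wedge\Lambda^{\ell-1}V$ is then $\Lambda^\ell E$. So the annihilator of the right-hand side of Eqn. (1) is $P_j\cap\Lambda^\ell E=0$. ∎

### 3.2 Cup-length modulo odd classes

We use complex differential forms, not necessarily homogeneous. A form is *odd* if it is a sum of forms of odd degree. Odd forms anticommute and square to zero.

The case $s=0$ of the following proposition is the classical argument bounding cup-length by the Lyusternik–Schnirelmann category.

**Proposition 3.3.** *Let $M$ be a smooth manifold covered by open sets $O_0,\dots,O_q$. Let $u_1,\dots,u_s$ be closed odd forms on $M$, and let $a_0,\dots,a_q$ be closed forms on $M$. Suppose that for each $c$ there are forms $h_c$ and $\eta_{c,i}$ on $O_c$ with*

$$a_c|_{O_c}=dh_c+\sum_{i=1}^s u_i\wedge\eta_{c,i}.$$

*Then $u_1\wedge\dots\wedge u_s\wedge a_0\wedge\dots\wedge a_q$ is exact.*

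*Proof.* Choose smooth functions $\chi_c$ with support in $O_c$ such that the interiors of the sets $\{\chi_c=1\}$ cover $M$. Put $b_c:=a_c-d(\chi_ch_c)$. This is a closed form on $M$ cohomologous to $a_c$.

Near any point of $M$, some $\chi_c$ is identically $1$, and there $b_c=\sum_iu_i\wedge\eta_{c,i}$. Each $u_i$ can be moved past any form, at the cost of changing the sign of the odd part of that form. Moreover $u_1\wedge\dots\wedge u_s\wedge u_i=0$. Hence

$$u_1\wedge\dots\wedge u_s\wedge b_0\wedge\dots\wedge b_q=0$$

near every point. This form is cohomologous to the one in the statement. ∎

We also need a standard refinement of covers.

**Lemma 3.4.** *Let $\{U_j\}$ be a finite open cover of a manifold $M$, of multiplicity at most $q+1$. Then $M$ is covered by open sets $O_0,\dots,O_q$, each of which is a finite disjoint union of open sets contained in members of the cover.*

*Proof.* Take a partition of unity $\{\varphi_j\}$ subordinate to the cover. For a non-empty index set $S$, let

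$$O_S:=\Big\{x:\ \min_{j\in S}\varphi_j(x)>\max_{j\notin S}\varphi_j(x)\Big\},$$

with $\max\emptyset=0$. This set is open and is contained in $U_j$ for each $j\in S$. Distinct index sets of equal size give disjoint sets $O_S$. Each $x$ lies in $O_S$ for $S=\{j:\varphi_j(x)>0\}$, which has at most $q+1$ elements. Let $O_c$ be the union of the $O_S$ with $|S|=c+1$. ∎

### 3.3 Proofs of Thm. 1 and Thm. 2

*Proof of Thm. 1.* Let $U_1,\dots,U_r$ be the cover, and suppose that $\mathbf{rk}_\ell(U_j)<\binom{N-q\ell}{\ell}$ for every $j$. Put $n:=(q+1)\ell$, so that $N-n+\ell=N-q\ell$. By Cor. 3.2, there is a basis $y_1,\dots,y_N$ of $V$ for which Eqn. (1) holds with $I_j=I(U_j)$.

Embed $X$ in a Euclidean space, and let $\pi:M\to X$ be a retraction of an open neighborhood. The map $\pi^*$ is injective. The sets $\pi^{-1}(U_j)$ cover $M$ with multiplicity at most $q+1$, and the classes in $\pi^*I_j$ vanish on $\pi^{-1}(U_j)$.

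Represent each $\pi^*x_i$ by a closed form of the same degree. These forms are odd, so they define an algebra homomorphism

$$\iota:\Lambda V\to\Omega^*(M;\mathbb C)$$

into the closed forms, which induces $\pi^*$ in cohomology. Define

$$u_i:=\iota(y_{n+i})\quad(1\le i\le N-n),\qquad a_c:=\iota(y_{c\ell+1}\wedge\dots\wedge y_{c\ell+\ell})\quad(0\le c\le q).$$

Let $O_0,\dots,O_q$ be given by Lem. 3.4 for the cover $\{\pi^{-1}(U_j)\}$. Consider one of the disjoint pieces of $O_c$, say contained in $\pi^{-1}(U_j)$. By Eqn. (1),

$$a_c=\iota(\alpha)+\sum_iu_i\wedge\iota(\beta_i)$$

for some $\alpha\in I_j$ and $\beta_i\in\Lambda^{\ell-1}V$. The form $\iota(\alpha)$ is exact on that piece. The pieces are disjoint and open, so these expressions assemble to give the hypothesis of Prop. 3.3 on $O_c$.

By Prop. 3.3, the form $\iota(y_1\wedge\dots\wedge y_N)$ is exact. But $y_1\wedge\dots\wedge y_N$ is a non-zero multiple of $x_1\wedge\dots\wedge x_N$, and $\pi^*(x_1\cdots x_N)\ne0$. This is a contradiction. ∎

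*Proof of Thm. 2.* Let $f:X\to Y$ be the map. Replacing $Y$ by $f(X)$, we may assume that $Y$ is compact.

The Čech cohomology of a closed subset of $X$ is the direct limit of the cohomology of its open neighborhoods [10, Sec. 6.6]. Since $f$ is a closed map, the preimages of open neighborhoods of $y$ are cofinal among the neighborhoods of $f^{-1}(y)$. As $\Lambda^\ell V$ is finite-dimensional, each $y\in Y$ has an open neighborhood $G_y$ with

$$I(f^{-1}(G_y))=I(f^{-1}(y)).$$

Refine $\{G_y\}$ to a finite open cover of multiplicity at most $q+1$, and pull it back to $X$. By Thm. 1, some member $U$ satisfies $\mathbf{rk}_\ell(U)\ge\binom{N-q\ell}{\ell}$. It lies in some $f^{-1}(G_y)$, and then $\mathbf{rk}_\ell(f^{-1}(y))\ge\mathbf{rk}_\ell(U)$. ∎

**Remark 3.5 (The case of the torus).** For $X=\mathbb T^N$, the subspace $E$ in Cor. 3.2 can be chosen rational. It is then the first homology of a subtorus $\mathbb T^n$ with $n=(q+1)\ell$.

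The inclusion of $U_j\cap\mathbb T^n$ into $\mathbb T^N$ factors through both $U_j$ and $\mathbb T^n$. Its image in degree-$\ell$ homology therefore lies in $P_j\cap\Lambda^\ell E=0$. So all of $\mathbf H^\ell(\mathbb T^n)$ vanishes on every member of the induced cover, which is impossible because $\mathbb T^n$ has cup-length $(q+1)\ell$. Prop. 3.3 carries out this argument when no subtorus is available.

## 4 The widths of tori

In Sec. 4.1 we recall two maps with small fibers and prove Thm. 3. In Sec. 4.2 we deduce the corollaries, and in Sec. 4.3 we compare the bounds.

### 4.1 Two maps with small fibers

**Example 4.1 (Projection).** For $q\le N$, let $f(\theta_1,\dots,\theta_N)=(\cos\theta_1,\dots,\cos\theta_q)$. Each non-empty fiber is a finite union of parallel copies of $\mathbb T^{N-q}$. Its rank in degree $\ell$ is $\binom{N-q}{\ell}$.

**Example 4.2 (Skeleta).** This construction is classical in dimension theory. Put $m=\lfloor N/(q+1)\rfloor$, and take the barycentric subdivision of a triangulation of $\mathbb T^N$. Label each vertex by the dimension of the simplex it subdivides.

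Since $(q+1)(m+1)\ge N+1$, the $N+1$ labels can be split into groups $0,\dots,q$, each of size at most $m+1$. Sending a vertex to its group defines a simplicial map

$$f=(f_0,\dots,f_q):\mathbb T^N\to\Delta^q\subseteq\mathbb R^q,$$

written in barycentric coordinates.

Every fiber lies in one of the open sets $\{f_c>0\}$. This set deformation retracts onto the subcomplex spanned by the vertices of group $c$. The vertices of a simplex have distinct labels, so that subcomplex has dimension at most $m$. Hence every class of degree greater than $m$ vanishes on every fiber.

*Proof of Thm. 3.* The lower bound is Thm. 2 with $V=\mathbf H^1(\mathbb T^N)$. The upper bound is Ex. 4.1. If $(q+1)\ell>N$, then $\ell>m$, and Ex. 4.2 gives $w_\ell(N,q)=0$. ∎

### 4.2 Asymptotics

*Proof of Cor. 1.* For $0\le t\le N-\ell$,

$$\binom{N-t}{\ell}\Big/\binom N\ell=\prod_{i=0}^{\ell-1}\Big(1-\frac t{N-i}\Big).$$

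For $t=q\ell$ the product is at least $1-q\ell^2/(N-\ell+1)$. For $t=q$ it is at most $(1-q/N)^\ell$. Both inequalities now follow from Thm. 3. The last assertion follows from them and from the vanishing of $w_\ell(N,q)$ when $(q+1)\ell>N$. ∎

*Proof of Cor. 2.* Let $m=\lfloor N/(q+1)\rfloor$ and $s_N:=\sum_{\ell=0}^m\binom{N-q\ell}{\ell}$. We have $s_N=1$ for $0\le N\le q$. Pascal's rule gives $s_N=s_{N-1}+s_{N-q-1}$ for $N\ge q+1$. By induction, $s_N\ge\rho_q^{\,N-q}$.

The sum has at most $N+1$ terms, and each is at most $W(N,q)$ by Thm. 3. This proves the lower bound.

For the upper bound, Ex. 4.2 gives

$$W(N,q)\le\sum_{j\le m}\binom Nj\le q^m\sum_{j=0}^N\binom Nj q^{-j}\le q^{N/(q+1)}\Big(1+\frac1q\Big)^N=\sigma_q^{\,N}.$$

Now let $q\to\infty$ and $N/q\to\infty$. Since $\log\sigma_q=(1+o(1))\frac{\log q}q$, only the matching lower bound remains. Fix $\varepsilon\in(0,1)$ and take $\ell=\lfloor(1-\varepsilon)N/(q+1)\rfloor$. Then $N-q\ell\ge\varepsilon N$, so

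$$W(N,q)\ge\binom{N-q\ell}{\ell}\ge\Big(\frac{\varepsilon N}{\ell}\Big)^\ell\ge\big(\varepsilon(q+1)\big)^\ell.$$

Thus $\log W(N,q)\ge(1-\varepsilon-o(1))\frac Nq\log q$. Letting $\varepsilon\to0$ completes the proof. ∎

### 4.3 Comparison of the different bounds

**Fixed degree.** For maps from $\mathbb T^{30}$ to two-dimensional spaces, the bounds on $w_\ell(30,2)$ are as follows.

| $\ell$ | maximal fiber inequality | Thm. 3, lower | Thm. 3, upper |
|---|---|---|---|
| 1 | 10 | 28 | 28 |
| 2 | 45 | 325 | 378 |
| 3 | 120 | 2024 | 3276 |

**Total width.** The next table lists the bases of the exponential bounds on $W(N,q)$, rounded to three decimals.

| $q$ | previous lower base $2^{1/(q+1)}$ | new lower base $\rho_q$ | upper base $\sigma_q$ |
|---|---|---|---|
| 2 | 1.260 | 1.466 | 1.890 |
| 3 | 1.189 | 1.380 | 1.755 |
| 10 | 1.065 | 1.184 | 1.356 |

**Degree one.** Thm. 3 gives $w_1(N,q)=N-q$ for $N>q$. This recovers the rational case of the torus theorem in [1] without a filling argument, and for targets that need not be manifolds.

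More generally, let $X$ be any product of $N>q$ odd spheres, and let $V$ be spanned by the generators coming from the factors. By Thm. 2, every map to a $q$-dimensional space has a fiber with $\mathbf{rk}_1\ge N-q$. Height functions on $q$ of the factors show that this value is optimal.

**Real-valued functions.** For the particular target $\mathbb R$, with $\ell\ge3$ fixed and $N$ large, Gromov's bound $(1-\frac{2\ell}N)\binom N\ell$ remains stronger than Thm. 3.

## 5 Discussion

**The growth rate for fixed $q$.** Cor. 2 places the growth rate of $W(N,q)$ between $\rho_q$ and $\sigma_q$. Their logarithms agree asymptotically as $q\to\infty$, but they differ for each fixed $q$.

The gap cannot be narrowed by improving Prop. 3.1, which is sharp: if $\dim E_0=N-n+\ell$, then $\Lambda^\ell E_0$ meets $\Lambda^\ell E$ non-trivially for every $n$-dimensional $E$. For maps to $\mathbb R$, Gromov's inequality shows that the rate is $\sigma_1=2$. We do not know whether it equals $\sigma_q$ for maps to $\mathbb R^q$ when $q\ge2$.

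**Other coefficient fields.** Our proof uses characteristic zero in two places. Cor. 3.2 needs an infinite field to choose one subspace for arbitrarily many sets, and Prop. 3.3 needs graded commutative cochains. We make no claim about ranks over finite fields.
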